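\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\ch}{\operatorname{ch}_{3/2}}
\newcommand{\Calg}{C_{\mathrm{alg}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title[The Jacobian formula for noncommutative 3-spheres]
{Noncommutative 3-spheres:\\ a short proof of the Jacobian formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Connes and Dubois-Violette covered the generic noncommutative 3-sphere by a
noncommutative nilmanifold, and found that the Jacobian of this covering is an
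elliptic period times the differential of a rational function. Their proof rests
on an identity between theta functions checked by computer. We give a
self-contained proof by hand, which uses no theta function and recovers the
exact constant. The defining unitary of the sphere is sent to a sum of two
partial isometries of rank one, and each of them contributes one $4\times4$
determinant, which is a derivative. The argument also covers the odd case.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a new proof of the main result of Connes and Dubois-Violette in
\cite{CD3}, the computation of the Jacobian of the ramified covering of the
noncommutative sphere $S^3_\varphi$. We prove both of its forms: the invariant
one \cite[Theorem 13.8]{CD3} is Theorem \ref{invariant} below, and the explicit
one \cite[Theorem 12.1]{CD3} is Theorem \ref{explicit}.

The algebra of $S^3_\varphi$, introduced in \cite{CD1}, is generated by the
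entries of a $2\times2$ unitary $U$. The covering is a homomorphism $\theta$ from
this algebra to a twisted cross product of an elliptic curve $E$ by a
translation. Its Jacobian is measured by pairing the Hochschild cycle $\ch(U)$
with the fundamental cocycle of the cross product, weighted by a central
element. In theta functions this pairing is a sum of $1440$ integrals \cite{CD2}.
It is evaluated in \cite[Lemma 10.9]{CD3} by means of modularity and a
$q$-expansion obtained on a computer, after which the theta functions are
eliminated again. Bellon's lectures \cite[Section 11]{Be} leave an algebraic
version of the computation to a sequel, and we know of no other proof.

We avoid this sum by never expanding $U$ in the generators. Two observations then
suffice.

\begin{itemize}
\item The curve $E$ is the locus where the matrices of linear forms giving $U$
and $U^*$ both have rank one. Hence $\theta(U)$ is a sum of two rank one partial
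isometries, of degrees $1$ and $-1$, and the pairing is the integral of two
determinants.
\item The equation of the tangent line to $E$ turns each of these determinants
into the numerator of the derivative of a quotient.
\end{itemize}

In section \ref{spheres} we recall the definition of the spheres. In section
\ref{data} we derive their geometric data and central quadratic forms, and in
section \ref{cross} the homomorphism $\theta$. The statements of these three
sections are known. The geometric data are those of the Sklyanin algebra
\cite{Sk,SS}; for the pencil of central forms see \cite{Sk,LS} and, in terms of
the graph of the translation, \cite{RR,Sm}; the map $\theta$ and the cocycles are
those of \cite{CD2,CD3}. We prove them all by linear algebra on rank one matrices
and one count of zeros, so that only definitions are taken from \cite{CD3}.

Section \ref{pairing} contains the computation of the pairing, in two lemmas. The
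splitting of $\theta(U)$ on which it relies is a unitary counterpart of the
factorized form of Sklyanin's $L$-operator, for which see \cite[(2.13)]{KZ}. The
first lemma is modelled on the classical calculation which reduces the odd Chern
form of a Bott loop $1-p+zp$ to the curvature of the projection $p$.

In section \ref{jacobian} we obtain the period from Fubini's theorem, and pass to
the coordinates of \cite{CD3} to read off the explicit formula.

\tableofcontents

\section{The noncommutative $3$-spheres $S^3_\varphi$}\label{spheres}

\subsection{Two by two matrices}

For $a,b\in\C^4$ let $a\cdot b=\sum_0^3a_\mu b_\mu$ and $|a|^2=a\cdot\bar a$. Put
\[
q(a)=\begin{bmatrix}a_0+ia_3&a_2+ia_1\\-a_2+ia_1&a_0-ia_3\end{bmatrix},
\qquad \tilde q(a)=\adj q(a),
\]
where $\adj X=\Tr(X)1-X$ is the adjugate. One has
\[
\det q(a)=a\cdot a,\qquad \Tr q(a)\tilde q(b)=2\,a\cdot b,\qquad
q(a)^*=\tilde q(\bar a),
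\]
and the standard identity
\begin{equation}\label{trace}
\tfrac12\Tr q(a)\tilde q(b)q(c)\tilde q(d)
=(a\cdot b)(c\cdot d)-(a\cdot c)(b\cdot d)+(a\cdot d)(b\cdot c)+\det(a,b,c,d).
\end{equation}
Indeed the difference of the two sides vanishes when two neighbouring arguments
coincide, so it is alternating, and it vanishes on the standard basis
$(e_0,e_1,e_2,e_3)$. We shall also use that
\begin{equation}\label{adj}
\operatorname{rank}X=1,\quad XY=YX=0\quad\Longrightarrow\quad Y\in\C\adj X ,
\end{equation}
which holds because such a $Y$ is a map from the line $\C^2/\operatorname{im}X$
to the line $\ker X$.

\subsection{The sphere and its volume form}

Let $\varphi=(\varphi_1,\varphi_2,\varphi_3)\in\R^3$, $\varphi_0=0$ and
$\Sigma=\sum\varphi_\mu$. \emph{We assume throughout that the four numbers
$e^{4i\varphi_\mu}$ are distinct.} Let $D$ be the diagonal matrix with entries
$e^{i(\varphi_\mu-\Sigma/4)}$, so that $\det D=1$ and $\bar D=D^{-1}$, and set
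\[
M(x)=q(Dx),\qquad N(x)=\tilde q(D^{-1}x)=M(\bar x)^* .
\]
The unital $*$-algebra $\Calg(S^3_\varphi)$ has four self-adjoint generators
$\mathbf x=(x^0,\dots,x^3)$ and the relations
\[
UU^*=U^*U=1,\qquad\text{where }U=M(\mathbf x),\quad U^*=N(\mathbf x).
\]
Its volume form is the Hochschild cycle
\[
\ch(U)=\tfrac14\Tr\,(U\otimes U^*\otimes U\otimes U^*
-U^*\otimes U\otimes U^*\otimes U),
\]
normalized as in \cite[Section 12]{CD3}. (Our $U$ differs from the one used there
by the phase $e^{-i\Sigma/4}$, which cancels in the relations and in $\ch(U)$.)

The quadratic algebra of $\R^4_\varphi$ is defined by asking only that $UU^*$ and
$U^*U$ be scalar matrices. Viewed as bilinear forms, its \emph{relations}
$r(x,y)$ are thus the linear combinations of the entries of the traceless parts
of $M(x)N(y)$ and $N(x)M(y)$. Both of these matrices have trace $2\,x\cdot y$.

\section{The geometric data}\label{data}

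We denote a non-zero vector of $\C^4$ and its class in $\mathbb P_3(\C)$ by the
same letter.

\subsection{The curve and its holomorphic form}

Let $E\subset\mathbb P_3(\C)$ be defined by $\det M(x)=\det N(x)=0$, that is
\begin{equation}\label{curve}
D^2x\cdot x=D^{-2}x\cdot x=0 .
\end{equation}
The eigenvectors of $D^4$ are the four coordinate points, and none lies on $E$.
So $D^2x$ and $D^{-2}x$ are independent for $x\in E$, and $E$ is a smooth complete
intersection, hence a connected curve of degree $4$.

For a local holomorphic lift $x$ of $E$ to $\C^4$, the vector $x$ and its
derivative span the plane orthogonal to $D^{\pm2}x$. Two alternating forms on
$\C^4$ which have this plane as kernel are proportional. There is thus a nowhere
vanishing holomorphic $1$-form $\chi$ such that, for all $a,b\in\C^4$,
\begin{equation}\label{tangent}
\det(x,dx,a,b)=
\big[(D^2x\cdot a)(D^{-2}x\cdot b)-(D^2x\cdot b)(D^{-2}x\cdot a)\big]\,\chi .
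\end{equation}
It does not depend on the lift, so it is defined on all of $E$. Therefore $E$ has
genus one, and being of degree $4$ it lies in no plane. We identify $E$ with a
torus $\C/\Gamma$, with a coordinate $w$ such that $\chi=dw$.

Complex conjugation $x\mapsto\bar x$ preserves $E$. Since it exchanges $D^2$ and
$D^{-2}$ in \eqref{tangent}, it pulls $\chi$ back to $-\bar\chi$ and is of the
form
\begin{equation}\label{conj}
w\mapsto w_0-\bar w .
\end{equation}
In particular $\bar\Gamma=\Gamma$, so the translations of $E$ by real numbers form
a circle group $\T=\R/(\R\cap\Gamma)$.

\subsection{The correspondence $\sigma$}

\begin{lem}\label{sigma}
For $x\in E$ there is a unique $y=\sigma(x)\in\mathbb P_3(\C)$ such that
$r(x,y)=0$ for all relations $r$. It is characterized by
\begin{equation}\label{zero}
M(x)N(y)=N(x)M(y)=0 .
\end{equation}
The map $\sigma$ is a translation $w\mapsto w+\eta$ of $E$, with
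$\sigma^2\neq1$ and $\sigma^2\in\T$.
\end{lem}

\begin{proof}
A singular scalar matrix is zero, so the vanishing of the relations is
equivalent to \eqref{zero}. As $M(x)$ and $N(x)$ have rank one, each of the two
equations \eqref{zero} defines a plane of vectors $y\in\C^4$. Taking traces, both
planes lie in the $3$-dimensional space $x\cdot y=0$, so their intersection is
not zero. Any solution makes $M(y)$ and $N(y)$ singular, hence lies on $E$.
Since $E$ contains no line, the solution is unique in $\mathbb P_3(\C)$. Being
the kernel of a linear system of constant rank, it is holomorphic in $x$.

Suppose that $\sigma(x)=y$ and $\sigma(y)=x$. Then $M(x)N(y)=N(y)M(x)=0$, and
\eqref{adj} gives $y\in\C D^2x$. By symmetry $x\in\C D^2y$, so $x$ is an
eigenvector of $D^4$, which is impossible. Thus neither $\sigma^2$ nor $\sigma$
has a fixed point. A holomorphic self-map of $\C/\Gamma$ is affine, so $\sigma$
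is a translation.

Taking adjoints in \eqref{zero} gives $\sigma(\bar y)=\bar x$. By \eqref{conj}
this says that $\eta\equiv\bar\eta$ modulo $\Gamma$, whence
$2\eta\equiv\eta+\bar\eta\in\R$.
\end{proof}

We call $\varphi$ \emph{generic} when, in addition, $\sigma$ has infinite order.

\subsection{Central quadratic forms}

Following \cite[Definition 11.1]{CD3}, a symmetric bilinear form $P$ on $\C^4$ is
\emph{central} if for all $x,y\in E$ and all relations $r$,
\begin{equation}\label{central}
r(x,y)\,P(x',y')+P(x,y)\,r(x',y')=0,\qquad
\text{where } x'=\sigma(y),\ y'=\sigma^{-1}(x).
\end{equation}
The sphere is defined by the form $Q(x,y)=x\cdot y$. We also put
\[
P_0(x,y)=\frac{D^4x\cdot y-D^{-4}x\cdot y}{2i}
=\sum\sin(4\varphi_\mu-\Sigma)\,x_\mu y_\mu,\qquad
R_0(x)=\frac{P_0(x,\bar x)}{Q(x,\bar x)} .
\]

\begin{prop}\label{forms}
Let $\cP$ be the space of symmetric bilinear forms which vanish on the graph of
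$\sigma$.
\begin{enumerate}
\item[(i)] The forms $Q$ and $P_0$ are a basis of $\cP$.
\item[(ii)] The function $R_0$ on $E$ is invariant under $\T$.
\item[(iii)] If $\sigma^4\ne1$, the central forms are exactly the elements of
$\cP$.
\end{enumerate}
\end{prop}

\begin{proof}
On a curve $w+w'=\text{const}$ in $E\times E$, a bilinear form is a holomorphic
section of a line bundle of degree $8$. An element of $\cP$ vanishes at the eight
points of this curve where $w'=w\pm\eta$, and these are distinct since
$\sigma^2\ne1$. Hence:
\begin{itemize}
\item[$(*)$] if $P\in\cP$ vanishes at a pair $(w,w')$ with $w'\ne w\pm\eta$, it
vanishes at all pairs with the same sum.
\end{itemize}

(i) Let $y=\sigma(x)$ and $v\in\C^4$. We have seen that $Q(x,y)=0$. By
\eqref{zero}, the left side of \eqref{trace} is zero on each of the two
quadruples appearing below, and using $D^{\pm2}y\cdot y=0$ we get
\begin{align*}
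0&=-(D^4x\cdot y)(y\cdot v)+\det(Dx,D^{-1}y,D^3y,Dv),\\
0&=(D^{-4}x\cdot y)(y\cdot v)+\det(D^{-3}y,D^{-1}x,Dy,D^{-1}v).
\end{align*}
The determinants are opposite because $\det D^2=1$. Adding the two lines gives
$P_0(x,y)=0$. The forms $Q$ and $P_0$ are independent, since four distinct points
of the unit circle cannot have the same imaginary part.

Fix $x\in E$. If $P\in\cP$ and $P(x,\cdot)=0$, then by $(*)$ the form $P$ vanishes
on a dense subset of $E\times E$, so $P=0$. Thus $P\mapsto P(x,\cdot)$ embeds
$\cP$ in the space of linear forms vanishing at the two points $\sigma^{\pm1}(x)$,
and $\dim\cP\le2$.

(ii) The form $P_0-R_0(x)Q$ vanishes at $(x,\bar x)$, and $(*)$ applies there
since $Q(x,\bar x)\ne0$. By \eqref{conj}, the sum of $x$ and $\bar x$ in $E$ does
not change when $x$ is moved by $\T$.

(iii) Let $P$ be central and, as in \cite[Lemma 11.2]{CD3}, take $y=\sigma(x)$ in
\eqref{central}. This leaves $P(x,\sigma x)\,r(\sigma^2x,\sigma^{-1}x)=0$ for all
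$r$. Since $\sigma^{-1}x\ne\sigma^3x$, Lemma \ref{sigma} gives $P\in\cP$.

Conversely let $P\in\cP$. By density it is enough to check \eqref{central} when
$Q(x,y)\ne0$. Then \eqref{zero} and \eqref{adj} give
$M(x')N(y')=\lambda\adj(M(x)N(y))$, and traces show that
$\lambda=Q(x',y')/Q(x,y)$. The same holds with $M$ and $N$ exchanged. As $\adj$
changes the sign of the traceless part, $r(x',y')=-\lambda\,r(x,y)$. Finally
$(*)$, applied to $Q(x,y)P-P(x,y)Q$, gives $P(x',y')=\lambda P(x,y)$.
\end{proof}

\section{The map to the twisted cross product}\label{cross}

\subsection{The cross product and its cocycles}

We recall the definitions of \cite[Sections 11 and 12]{CD3}; see also \cite{AEE}.
Let $\cL$ be the restriction of $\mathcal O(1)$ to $E$, with the hermitian metric
defined by $Q$. The coordinates $x_\mu$ are sections of $\cL$, with
$\sum x_\mu x_\mu^*=1$. The $*$-algebra $\cB=C^\infty(E\times_{\sigma,\cL}\Z)$ has
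$C^\infty(E)$ as its part of degree $0$. Its elements of degree $n>0$ are the
$\xi W^n$, with $\xi$ a smooth section of
$\cL\otimes\sigma^*\cL\otimes\dots\otimes(\sigma^{n-1})^*\cL$, and those of degree
$-n$ are their adjoints. The product is determined by
\begin{gather*}
(\xi W^n)(\zeta W^{n'})=(\xi\otimes\zeta\circ\sigma^n)\,W^{n+n'},\\
(\xi W^n)(W^{*n}\zeta^*)=\xi\zeta^*,\qquad
(W^{*n}\zeta^*)(\xi W^n)=(\zeta^*\xi)\circ\sigma^{-n}.
\end{gather*}
It makes no difference below whether one allows finite or rapidly decreasing
sums of homogeneous elements.

The $\sigma$-invariant functions $h\in C^\infty(E)$ are central in $\cB$. For
generic $\varphi$ they form the whole center: no $\sigma^n$ with $n\neq0$ has a
fixed point, so an element commuting with $C^\infty(E)$ has degree $0$. In that
case the powers of $\sigma^2$ are dense in $\T$, and therefore
\begin{equation}\label{center}
\operatorname{Center}(\cB)\subset C^\infty(E/\T).
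\end{equation}

Let $X_1,X_2$ be a basis of real translation invariant vector fields on $E$. We
orient $E$ by the $2$-form $dv$ with $dv(X_1,X_2)=1$. Integrating the part of
degree $0$ against $dv$ gives a trace $\tau$ on $\cB$. A hermitian connection
$\nabla$ on $\cL$ gives $*$-derivations
\[
\delta_j(\xi W^n)=(\nabla_{X_j}\xi)\,W^n\quad(j=1,2),\qquad
\delta_3(\xi W^n)=2\pi i\,n\,\xi W^n .
\]
In \cite{CD3} the curvature of $\nabla$ is constant, but we shall not need
this.\footnote{We normalize $\delta_3$ as in \cite[Section 10.5]{CD3}, where the
constant $6\pi$ originates. If the factor $2\pi$ is omitted, as in
\cite[Section 11]{CD3}, then $6\pi$ becomes $3$ in all our formulas.}
For $\sigma$-invariant $h$ one sets
\[
\tau_h(a_0,a_1,a_2,a_3)=\sum\epsilon_{ijk}\,
\tau\big(h\,a_0\,\delta_i(a_1)\,\delta_j(a_2)\,\delta_k(a_3)\big).
\]

\subsection{The image of $U$}

Consider the following matrices of sections of $\cL$:
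\[
A=M(x)/\sqrt2,\qquad B=N(x)/\sqrt2 .
\]
At each point they have rank one, and $\Tr AA^*=\Tr BB^*=1$. Hence $AA^*$,
$A^*A$, $BB^*$, $B^*B$ are projections of rank one.

\begin{prop}\label{theta}
The formula $\sqrt2\,\theta(x^\mu)=x_\mu W+W^*x_\mu^*$ defines a unital
$*$-homomorphism $\theta:\Calg(S^3_\varphi)\to\cB$. One has
\begin{equation}\label{split}
\theta(U)=AW+W^*B^*,\qquad AWBW=0,\qquad AA^*+(B^*B)\circ\sigma^{-1}=1 .
\end{equation}
\end{prop}

\begin{proof}
The elements $\theta(x^\mu)$ are self-adjoint, and substituting them in $M$ gives
$u=AW+W^*B^*$. We must show that $u$ is unitary. By \eqref{zero} we have
$A\,(B\circ\sigma)=0$ and $(B\circ\sigma^{-1})\,A=0$. The first equality is
$AWBW=0$. The second says that the rank one projections $AA^*$ and
$(B^*B)\circ\sigma^{-1}$ of $\C^2$ are orthogonal, so their sum is $1$. Thus
$uu^*=1$. Exchanging $A$ and $B$ gives $u^*u=1$.
\end{proof}

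This is the homomorphism which \cite{CD3} associates with $Q$. We write
$\langle\ch(U),\tau_h\rangle$ for the value of $\tau_h$ on $\theta_*\ch(U)$.

\section{The pairing}\label{pairing}

\subsection{Separation of the two degrees}

For $S=A$ and $S=B^*$ define a $2$-form on $E$ by
\[
\Phi(S)=\Tr\big((2SS^*-1)\,\nabla S\wedge\nabla S^*\big).
\]

\begin{lem}\label{first}
For every $\sigma$-invariant $h\in C^\infty(E)$,
\[
\langle\ch(U),\tau_h\rangle=-3\pi i\int_E h\,\big(\Phi(A)-\Phi(B^*)\big).
\]
\end{lem}

\begin{proof}
Let $u=\theta(U)$ and $\omega_j=\delta_j(u)u^*=-u\,\delta_j(u^*)$. Then
\[
u\,\delta_i(u^*)\,\delta_j(u)\,\delta_k(u^*)=\omega_i\omega_j\omega_k,\qquad
u^*\delta_i(u)\,\delta_j(u^*)\,\delta_k(u)=-u^*\omega_i\omega_j\omega_k\,u .
\]
Since $h$ is central, $T(a)=\tau(h\Tr a)$ is a trace on $M_2(\cB)$, and so
\[
\langle\ch(U),\tau_h\rangle
=\tfrac12\sum\epsilon_{ijk}\,T(\omega_i\omega_j\omega_k)
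=\tfrac32\,T\big(\omega_3\,[\omega_1,\omega_2]\big).
\]
Now $\delta_3(u)=2\pi i\,(AW-W^*B^*)$, and \eqref{split} gives
\begin{equation}\label{omega3}
\omega_3=2\pi i\,(2AA^*-1)=-2\pi i\,(2B^*B-1)\circ\sigma^{-1}.
\end{equation}
This has degree $0$, so only the part of degree $0$ of
$[\omega_1,\omega_2]=-\delta_1(u)\delta_2(u^*)+\delta_2(u)\delta_1(u^*)$
contributes. Multiplied by $dv$, that part is
\[
-\nabla A\wedge\nabla A^*-(\sigma^{-1})^*(\nabla B^*\wedge\nabla B).
\]
Use the first expression in \eqref{omega3} for the first term, and the second for
the second term. The translation $\sigma^{-1}$ then disappears from the integral,
because $h$ is invariant.
\end{proof}

\subsection{The two determinants}

Let $F_\pm(x)=(D^{\pm4}x\cdot\bar x)/|x|^2$. These are functions on $E$, with
$F_+-F_-=2iR_0$.

\begin{lem}\label{second}
One has $\Phi(A)=-\chi\wedge dF_-$ and $\Phi(B^*)=-\chi\wedge dF_+$.
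\end{lem}

\begin{proof}
Take a local holomorphic lift $x(w)$, with derivative $\dot x$. In the
corresponding unitary frame of $\cL$ we have $S=q(z)/\sqrt2$, where $z=Dx/|x|$ for
$S=A$ and $z=D\bar x/|x|$ for $S=B^*$. In both cases $z\cdot z=0$ and
$z\cdot\bar z=1$, hence $z\cdot\nabla z=0$ and
$z\cdot\nabla\bar z=-\bar z\cdot\nabla z$.

Expand $\Tr(2SS^*\,\nabla S\wedge\nabla S^*)$ by \eqref{trace}, with
$(a,b,c,d)=(z,\bar z,\nabla z,\nabla\bar z)$ and exterior products of $1$-forms.
The first term equals $\Tr(\nabla S\wedge\nabla S^*)$. The second contains
$z\cdot\nabla z=0$. The third is, up to sign, the exterior square of the $1$-form
$\bar z\cdot\nabla z$, hence zero. Therefore
\[
\Phi(S)=\det(z,\bar z,\nabla z,\nabla\bar z).
\]
The connection form and the derivative of $|x|$ only add multiples of $z$ to
$\nabla z$, so they drop out. Reordering the columns and using $\det D=1$, we find
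\begin{align*}
\Phi(A)&=-|x|^{-4}\det(x,\dot x,D^{-2}\bar x,D^{-2}\bar{\dot x})\;dw\wedge d\bar w,\\
\Phi(B^*)&=+|x|^{-4}\det(x,\dot x,D^{2}\bar x,D^{2}\bar{\dot x})\;dw\wedge d\bar w .
\end{align*}
By \eqref{tangent} and the quotient rule,
\begin{align*}
\det(x,\dot x,D^{\pm2}\bar x,D^{\pm2}\bar{\dot x})
&=\mp\big[(D^{\pm4}x\cdot\bar{\dot x})(x\cdot\bar x)
-(D^{\pm4}x\cdot\bar x)(x\cdot\bar{\dot x})\big]\\
&=\mp|x|^4\,\partial F_\pm/\partial\bar w . \qedhere
\end{align*}
\end{proof}

The two lemmas together give the pairing.

\begin{thm}\label{main}
For every hermitian connection on $\cL$ and every $\sigma$-invariant
$h\in C^\infty(E)$,
\[
\langle\ch(U),\tau_h\rangle=6\pi\int_E h\;\chi\wedge dR_0 .
\]
\end{thm}

\section{The Jacobian of the covering}\label{jacobian}

\subsection{The invariant formula}

Orient the orbits of $\T$ and the circle $E/\T$ so that, in this order, they give
the orientation of $E$. Let $\Omega_0\ne0$ be the period of $\chi$ along an orbit.

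\begin{thm}\label{invariant}
Let $\varphi$ be generic, let $P$ be a central quadratic form not proportional to
$Q$, and put $R_P(x)=P(x,\bar x)/Q(x,\bar x)$. There is a scalar $\mu\ne0$ such
that
\[
\langle\ch(U),\tau_h\rangle=\mu\int_{E/\T}h\;dR_P
\qquad\text{for all }h\in\operatorname{Center}(\cB).
\]
For $P=P_0$ one has $\mu=6\pi\,\Omega_0$.
\end{thm}

\begin{proof}
By \eqref{center} and Proposition \ref{forms} (ii), both $h$ and $R_0$ are
functions on $E/\T$. Integrating first along the orbits in Theorem \ref{main}
gives the formula for $P_0$. In general $P=\alpha Q+\beta P_0$ with $\beta\ne0$, by
Proposition \ref{forms} (i) and (iii), and then $dR_P=\beta\,dR_0$.
\end{proof}

In \cite{CD3} the parameter $\varphi$ is assumed to be even, and the integral is
taken over a circle $F_\varphi(0)\subset E$. We now recall these notions and check
that this circle is a copy of $E/\T$.

\subsection{The coordinates $Z_\mu$}

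For $(k,\ell,m)$ a cyclic permutation of $(1,2,3)$ let
\[
t_k=\tan\varphi_k,\qquad s_k=1+t_\ell t_m,\qquad g_k=t_m-t_\ell,\qquad
\kappa=\cos\varphi_1\cos\varphi_2\cos\varphi_3 .
\]
By our standing assumption these numbers are finite and non-zero, and the $s_k$
are distinct. One calls $\varphi$ \emph{even} if the $s_k$ have the same sign. The
homogeneous coordinates of \cite{CD3} are given by $x_\mu=\rho_\mu Z_\mu$,
where\footnote{The sign of $\rho_0$ is the one for which the generators
$Y_\mu=x^\mu/\rho_\mu$ satisfy $Y_0Y_k-Y_kY_0=Y_\ell Y_m+Y_mY_\ell$, as in
\cite{CD3}.}
\[
\rho_k^2=(1+t_k^2)\,g_k,\qquad \rho_0=-i\kappa\,\rho_1\rho_2\rho_3,
\qquad\text{so that}\quad\rho_0^2=-g_1g_2g_3 .
\]
Let $C_\varphi$ be the component through $Z=(1,1,1,1)$ of the \emph{real locus},
the set of points of $E$ with all $Z_\mu$ real. Let $F_\varphi(0)$ be a component
of the set of points of $E$ with $Z_0\in i\R$ and $Z_1,Z_2,Z_3\in\R$.

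\begin{lem}\label{coord}
\begin{enumerate}
\item[(i)] The curve $E$ is given by
\[
\frac{Z_0^2-Z_1^2}{s_1}=\frac{Z_0^2-Z_2^2}{s_2}=\frac{Z_0^2-Z_3^2}{s_3}.
\]
\item[(ii)] One has $(Z_k\,dZ_0-Z_0\,dZ_k)/(Z_\ell Z_m)=-4\kappa s_k\,\chi$.
\item[(iii)] The curve $C_\varphi$ is an orbit of $\T$. If $\varphi$ is even, the
projection $F_\varphi(0)\to E/\T$ is a diffeomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Since $e^{\pm2i\varphi_k}(1+t_k^2)=(1\pm it_k)^2$, the equations \eqref{curve}
become
\begin{equation}\label{eqZ}
\sum t_kg_kZ_k^2=0,\qquad g_1g_2g_3\,Z_0^2=\sum(1-t_k^2)\,g_kZ_k^2 .
\end{equation}
These are two independent linear equations in the $Z_\mu^2$. The identities
\[
\sum g_k=\sum t_kg_k=0,\qquad \sum t_k^2g_k=\sum t_\ell t_mg_k=-g_1g_2g_3
\]
show that $(1,1,1,1)$ and $(0,s_1,s_2,s_3)$ are solutions, so they span all
solutions.

(ii) With $(a,b)=(e_\ell,e_m)$, equation \eqref{tangent} reads
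\[
x_0\,dx_k-x_k\,dx_0=2i\sin2(\varphi_\ell-\varphi_m)\,x_\ell x_m\,\chi .
\]
Substitute $\sin2(\varphi_\ell-\varphi_m)=-2\kappa^2\rho_k^2s_k$ and
$\rho_\ell\rho_m/(\rho_0\rho_k)=i/(\kappa\rho_k^2)$.

(iii) The two loci are fixed sets of antiholomorphic involutions, so their
components are smooth circles. By (ii), $\chi$ is real along the real locus and
imaginary along $F_\varphi(0)$. Thus each component of the real locus is an orbit
of $\T$, and $F_\varphi(0)\to E/\T$ is a covering. It remains to find an orbit
which meets $F_\varphi(0)$ only once.

For even $\varphi$ the equations (i) say that $Z_k^2=Z_0^2+\lambda|s_k|$ for some
$\lambda$. Number the coordinates so that $|s_1|>|s_2|>|s_3|$. Then
$F_\varphi(0)$ is parametrized, for one choice of the sign, by
\begin{equation}\label{param}
\Big(i\sin\alpha,\ \pm\sqrt{s_1/s_3-\sin^2\alpha},\
\sqrt{s_2/s_3-\sin^2\alpha},\ \cos\alpha\Big),\qquad\alpha\in\R/2\pi\Z .
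\end{equation}
It meets the real locus only at $\alpha=0$ and $\alpha=\pi$, where $Z_2Z_3$ has
opposite signs. But $Z_2Z_3$ has no zero on the real locus: if $Z_j=0$ with
$j\in\{2,3\}$, then $Z_0^2=-\lambda|s_j|$ and $Z_1^2=\lambda(|s_1|-|s_j|)$, which
forces $\lambda=0$ and $Z=0$. So these two points lie on different orbits.
\end{proof}

\subsection{The explicit formula}

We orient $C_\varphi$ as an orbit of $\T$, and $F_\varphi(0)$ as $E/\T$.

\begin{thm}\label{explicit}
Let $\varphi$ be generic, with $0<\varphi_k<\varphi_\ell<\varphi_m<\pi/2$ for a
cyclic permutation $(k,\ell,m)$. For every $h\in\operatorname{Center}(\cB)$,
\[
\langle\ch(U),\tau_h\rangle=6\pi\,\Omega\int_{F_\varphi(0)}h\;dR,
\]
where, with $c_k=\tan\varphi_\ell\,\cot(\varphi_k-\varphi_\ell)$,
\[
\Omega=\int_{C_\varphi}\frac{Z_k\,dZ_0-Z_0\,dZ_k}{Z_\ell Z_m},\qquad
R(Z)=t_k\,\frac{Z_m^2}{Z_m^2+c_kZ_\ell^2}.
\]
\end{thm}

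\begin{proof}
Here $\varphi$ is even, and $\Omega=-4\kappa s_k\Omega_0$ by Lemma \ref{coord}. In
view of Theorem \ref{invariant} it is enough to show that
$dR_0=-4\kappa s_k\,dR$ on $F_\varphi(0)$.

By cyclic symmetry take $k=1$, so that $c_1=-t_2s_3/g_3$ and the signs of
$g_1,g_2,g_3$ are $(\varepsilon_1,\varepsilon_2,\varepsilon_3)=(+,-,+)$. On
$F_\varphi(0)$ we then have
\[
|x_0|^2=g_1g_2g_3\,Z_0^2,\qquad
|x_j|^2=\varepsilon_j(1+t_j^2)\,g_jZ_j^2\quad(j=1,2,3).
\]
Eliminating $Z_0^2$ and then $Z_1^2$ by \eqref{eqZ} gives
\[
Q(x,\bar x)=2\,(g_1Z_1^2-t_2^2g_2Z_2^2+g_3Z_3^2)
=\frac{2g_2g_3}{t_1}\,(Z_3^2+c_1Z_2^2).
\]
In the form $P_1=P_0+(\sin\Sigma)\,Q$ the coefficient of $x_0y_0$ is zero. With
$s=s_1+s_2+s_3$, that of $x_jy_j$ is
\[
2\sin2\varphi_j\,\cos(\Sigma-2\varphi_j)=4\kappa\,\frac{t_j}{1+t_j^2}\,(s-2s_j).
\]
Eliminating $Z_1^2$ again, and using $s_1-s_3=-t_2g_2$, we get
\begin{align*}
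P_1(x,\bar x)&=4\kappa\sum\varepsilon_j(s-2s_j)\,t_jg_jZ_j^2\\
&=8\kappa\,\big({-s_3t_2g_2Z_2^2}+(s_1-s_3)\,t_3g_3Z_3^2\big)
=8\kappa\,g_2g_3\,(c_1Z_2^2-t_2t_3Z_3^2).
\end{align*}
Dividing by $Q(x,\bar x)$ yields $R_0+\sin\Sigma=4\kappa\,(t_1-s_1R)$, as
required.
\end{proof}

\noindent\underline{Remark}: In the parametrization \eqref{param}, $R$ is a
non-constant fractional linear function of $\sin^2\alpha$. So $dR$ has exactly four
zeros on $F_\varphi(0)$, which are the ramification points of \cite{CD3}. Theorem
\ref{invariant} does not assume that $\varphi$ is even, Theorem \ref{main} holds
also when $\sigma$ has finite order, and no diophantine condition has been used.

\begin{thebibliography}{99}

\bibitem{AEE} B.~Abadie, S.~Eilers, R.~Exel, \emph{Morita equivalence for crossed
products by Hilbert $C^*$-bimodules}, Trans. Amer. Math. Soc. 350 (1998),
3043--3054.

\bibitem{Be} M.~Bellon, \emph{Lectures on the three-dimensional non-commutative
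spheres}, arXiv:0710.4434.

\bibitem{CD1} A.~Connes, M.~Dubois-Violette, \emph{Noncommutative
finite-dimensional manifolds. I. Spherical manifolds and related examples}, Comm.
Math. Phys. 230 (2002), 539--579.

\bibitem{CD2} A.~Connes, M.~Dubois-Violette, \emph{Moduli space and structure of
noncommutative 3-spheres}, Lett. Math. Phys. 66 (2003), 91--121;
arXiv:math/0308275.

\bibitem{CD3} A.~Connes, M.~Dubois-Violette, \emph{Noncommutative finite
dimensional manifolds II: moduli space and structure of noncommutative
3-spheres}, Comm. Math. Phys. 281 (2008), 23--127; arXiv:math/0511337. Our
references follow the numbering of the arXiv text.

\bibitem{KZ} I.~Krichever, A.~Zabrodin, \emph{Vacuum curves of elliptic
$L$-operators and representations of Sklyanin algebra}, arXiv:solv-int/9801022.

\bibitem{LS} T.~Levasseur, S.~P.~Smith, \emph{Modules over the 4-dimensional
Sklyanin algebra}, Bull. Soc. Math. France 121 (1993), 35--90.

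\bibitem{RR} E.~Rains, S.~Ruijsenaars, \emph{Difference operators of Sklyanin and
van Diejen type}, Comm. Math. Phys. 320 (2013), 851--889.

\bibitem{Sk} E.~K.~Sklyanin, \emph{Some algebraic structures connected with the
Yang--Baxter equation}, Funct. Anal. Appl. 16 (1982), 263--270, and 17 (1983),
273--284.

\bibitem{Sm} S.~P.~Smith, \emph{The four-dimensional Sklyanin algebras
revisited}, arXiv:2610.25541.

\bibitem{SS} S.~P.~Smith, J.~T.~Stafford, \emph{Regularity of the four
dimensional Sklyanin algebra}, Compositio Math. 83 (1992), 259--289.

\end{thebibliography}

\end{document}
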